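\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A Short Proof of the Zero-One Law for Spectral Alignment of Gaussian Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{EIG1} method aligns two symmetric matrices by sorting the coordinates of their leading eigenvectors. Ganassali, Lelarge and Massouli\'e studied it for an $N\times N$ GOE matrix and a relabeled copy perturbed by GOE noise of size $\sigma$. They showed that it finds almost all the labels when $\sigma N^{7/6+\epsilon}\to0$, and almost none when $\sigma N^{7/6-\epsilon}\to\infty$.

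We give a short proof of this theorem, which also removes the $\epsilon$ from both conditions. One identity bounds the angle between the two eigenvectors from above and from below, and two counts of pairs of indices turn this angle into an overlap. The eigenvalue estimates come from an integration by parts, so that neither eigenvalue rigidity nor Tracy--Widom asymptotics is needed.
\end{abstract}

\section{Introduction}

\subsubsection*{The alignment problem}
Suppose that the vertices of a weighted graph are shuffled and its weights perturbed. Alignment is the task of undoing the shuffle, given the adjacency matrices $A$ and $B$ before and after. A candidate permutation matrix $P$ is naturally judged by its \emph{score}
\begin{equation}\label{score}
\langle A,PBP^T\rangle .
\end{equation}
Maximizing the score is hard in general, and spectral methods offer a cheap substitute. This paper concerns the cheapest of them, \emph{EIG1}, which uses one eigenvector of each matrix.

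\subsubsection*{Related work}
\emph{EIG1} is derived from the low-rank methods of Feizi et al.\ \cite{Feizi}. Slower algorithms tolerate much more noise \cite{Fan,DingLi}. The threshold $\sigma=N^{-7/6+o(1)}$ for \emph{EIG1} is due to Ganassali, Lelarge and Massouli\'e \cite{GLM}. Their result is also presented in the thesis \cite{thesis} and in the survey \cite{survey}, which refers to \cite{GLM} for detailed proofs. We know of no other proof.

The argument of \cite{GLM} expands the perturbed eigenvector through an iterative scheme. The scheme is controlled by the rigidity theorem of \cite{EYY} and by the limit law of the top eigenvalues. The problem is then transferred to a pair of Gaussian vectors, for which the probability of keeping a rank is a multinomial sum. Large noise requires a further coupling.

We keep the two-step plan of \cite{GLM}: first measure how far the eigenvector moves, then study ranks in a toy model. The use of rotation invariance and the role of $\sum_{i\ge2}(\lambda_1-\lambda_i)^{-2}$ also come from that paper. None of its lemmas is used, and none of the tools listed in the previous paragraph.

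The tools that replace them are classical. Section~\ref{sec:angle} is a perturbation argument in the manner of Davis and Kahan \cite{DK}. Section~\ref{sec:toy} uses the random hyperplane formula of \cite{GW}, and views the correct matches as an increasing chain of points, as in Ulam's problem \cite{Hammersley}. Appendix~\ref{app:edge} uses a loop equation; see \cite{Johansson,BMP} for this method, and \cite{BorotNadal} for an application to the top eigenvalue. The orders of magnitude obtained there are known, and finer results on such sums appear in \cite{LandonSosoe}. What shortens our derivation is a real spectral parameter that moves with an eigenvalue. Finally, concentration of the score as in Appendix~\ref{app:score} is standard in graph matching; see for instance \cite{WXY}.

\subsubsection*{Correlated Gaussian matrices: model and method}
Let $A$ and $H$ be independent $N\times N$ matrices from the Gaussian Orthogonal Ensemble (GOE). They are symmetric, and their entries on and above the diagonal are independent centered Gaussians, with variance $2/N$ on the diagonal and $1/N$ elsewhere. Given a permutation $\Pi$ and a noise level $\sigma=\sigma(N)\ge0$, one observes $A$ and
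\begin{equation}\label{model}
B=\Pi^T(A+\sigma H)\Pi .
\end{equation}
Here a permutation $P$ is identified with the matrix such that $Pe_i=e_{P(i)}$. We say that $P$ \emph{aligns} two vectors $x$ and $y$ if, for every $i$, the rank of $x_{P(i)}$ in $x$ equals the rank of $y_i$ in $y$.

\medskip
\noindent\textbf{Algorithm \emph{EIG1}.}
\begin{enumerate}
\item Find unit eigenvectors $v_1$ of $A$ and $v_1'$ of $B$ for their largest eigenvalues.
\item Let $\Pi_+$ align $v_1$ and $v_1'$, and let $\Pi_-$ align $v_1$ and $-v_1'$.
\item Output an element $\hat\Pi$ of $\{\Pi_+,\Pi_-\}$ with maximal score \eqref{score}.
\end{enumerate}

\begin{remark}\label{rem:signs}
Almost surely, $A$ and $B$ have simple spectra, and each of $v_1,v_1'$ has distinct coordinates. Changing the sign of either vector only exchanges $\Pi_+$ and $\Pi_-$. We may therefore choose these signs as we like. The rule for breaking ties in Step 3 will play no role.
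\end{remark}

\section{Notations, main result and plan of the proof}

\subsection{Notations and standard facts}

\begin{itemize}
\item Throughout, $N\ge4$ and limits are taken as $N\to\infty$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. For matrices, $\langle X,Y\rangle=\operatorname{tr}(X^TY)$.

\item The eigenvalues of $A$ are $\lambda_1>\dots>\lambda_N$, with orthonormal eigenvectors $v_1,\dots,v_N$. The largest eigenvalue of $B$ is $\lambda_1'$. We set
\[
d_i:=\lambda_1-\lambda_i,\qquad \eta:=N^{-2/3}.
\]

\item The \emph{overlap} of two permutations is $\cL(P,\Pi):=\frac1N\#\{i:P(i)=\Pi(i)\}$. We abbreviate $\cL(P,\Id)$ to $\cL(P)$.

\item We write $U_N=\OP(a_N)$ if $\limsup_N\dP(|U_N|>Ka_N)\to0$ as $K\to\infty$.
\end{itemize}

We use three textbook facts about the GOE.

\begin{itemize}
\item[(G1)] In any orthonormal basis of the space of symmetric matrices, the coordinates of $A$ are independent $\mathcal N(0,2/N)$ variables. In particular, $OAO^T$ has the law of $A$ for every orthogonal $O$.

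\item[(G2)] On the cone $\{\lambda_1\ge\dots\ge\lambda_N\}$, the eigenvalues have a density $\varrho$ proportional to $\prod_{i<j}(\lambda_i-\lambda_j)\,e^{-N\sum_i\lambda_i^2/4}$ \cite[Theorem 2.5.2]{AGZ}.

\item[(G3)] $\E\lambda_1\le2$, and $\operatorname{Var}\lambda_k\le2/N$ for every $k$.
\end{itemize}

The first bound in (G3) is the Gaussian comparison of $\langle u,Au\rangle$ with $2\langle u,g\rangle/\sqrt N$ on the unit sphere, where $g\sim\mathcal N(0,I_N)$ \cite[Theorem II.11]{DS}. The second is the Gaussian Poincar\'e inequality, since $\lambda_k$ is a $1$-Lipschitz function of the coordinates in (G1).

Since $-A$ has the law of $A$, we have $\E\lambda_2\ge\E\lambda_{N-1}=-\E\lambda_2$ and $\E\|A\|^2\le2\,\E\lambda_1^2$. Hence
\begin{equation}\label{basic}
0\le\E\lambda_2\le\E\lambda_1\le2,\qquad \|A\|=\OP(1),\qquad \|H\|=\OP(1).
\end{equation}

\subsection{Main result, plan of the proof}

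The following statement contains Theorem 1 of \cite{GLM}, whose hypotheses are $\sigma=o(N^{-7/6-\epsilon})$ in case $(i)$ and $\sigma=\omega(N^{-7/6+\epsilon})$ in case $(ii)$.

\begin{theorem}[Zero-one law for \emph{EIG1}]\label{thm}
Consider model \eqref{model} with an arbitrary sequence of permutations $\Pi=\Pi_N$.
\begin{itemize}
\item[$(i)$] If $\sigma N^{7/6}\to0$, then $\cL(\hat\Pi,\Pi)\to1$ in $L^1$.
\item[$(ii)$] If $\sigma N^{7/6}\to\infty$, then $\cL(\hat\Pi,\Pi)\to0$ in $L^1$.
\end{itemize}
\end{theorem}

\begin{remark}
Replacing $A+\sigma H$ by $\Pi^T(A+\sigma H)\Pi$ multiplies both candidates $\Pi_\pm$ on the right by $\Pi$. It changes neither their scores nor their overlaps with the planted permutation. We therefore take $\Pi=\Id$.
\end{remark}

Given $(A,H)$, we choose $(v_1,v_1')$ uniformly among the pairs of unit leading eigenvectors with $\langle v_1,v_1'\rangle\ge0$, as Remark~\ref{rem:signs} allows. Let $\theta\in[0,\pi/2]$ be the angle between them. The first step is to estimate $\theta$.

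\begin{proposition}[Size of the angle]\label{prop:angle}
\leavevmode
\begin{itemize}
\item[$(i)$] If $\sigma=o(N^{-2/3})$, then $\sin\theta=\OP(\sigma N^{1/6})$.
\item[$(ii)$] For every sequence $\sigma>0$, we have $1/\sin\theta=\OP(\sigma^{-1}N^{-1/6}+N^{1/2})$.
\end{itemize}
\end{proposition}

The second step concerns a uniformly random pair of unit vectors at a fixed angle $t\in[0,\pi]$. We write $(x,y)\sim\mathcal U(N,t)$ when
\[
x=Oe_1,\qquad y=O(e_1\cos t+e_2\sin t),
\]
with $O$ a Haar-distributed orthogonal matrix. Call an index $i$ \emph{matched} if the rank of $x_i$ in $x$ equals the rank of $y_i$ in $y$. Let $p(N,t)$ be the expected fraction of matched indices.

\begin{proposition}[Zero-one law for $p(N,t)$]\label{prop:toy}
\leavevmode
\begin{itemize}
\item[$(i)$] For $0\le t\le\pi$, we have $p(N,t)\ge1-Nt/\pi$.
\item[$(ii)$] For $0<t<\pi$, we have $p(N,t)\le8\,(N\sin t)^{-1/4}$.
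\end{itemize}
\end{proposition}

Ranks are thus lost at an angle of order $1/N$, which is reached when $\sigma N^{1/6}$ is of order $1/N$. This explains the exponent $7/6$.

\paragraph*{Paper organization}
Sections~\ref{sec:angle} and~\ref{sec:toy} prove Propositions~\ref{prop:angle} and~\ref{prop:toy}, and Section~\ref{sec:main} deduces Theorem~\ref{thm}. Two lemmas are stated along the way and proved in Appendices~\ref{app:edge} and~\ref{app:score}.

\section{Angle between the leading eigenvectors of correlated matrices}\label{sec:angle}

\subsection{Gaps at the edge of the spectrum}

All that we need about the gaps $d_i$ follows from two first moments.

\begin{lemma}\label{lem:edge}
Let $R:=\sum_{i\ge2}\frac1{d_i(d_i+\eta)}$. Then $\E R\le3\eta^{-2}$ and $\E d_2\le26\eta$.
\end{lemma}

The proof is in Appendix~\ref{app:edge}. Put $u=\eta/d_2$. The first term of $R$ gives $\eta^2R\ge u^2/(1+u)\ge u-1$, so $u=\OP(1)$ by Markov's inequality. Moreover $\sum_{i\ge2}d_i^{-2}\le(1+u)R$. Therefore
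\begin{equation}\label{gaps}
d_2=\OP(N^{-2/3}),\qquad \frac1{d_2}=\OP(N^{2/3}),\qquad \sum_{i\ge2}\frac1{d_i^2}=\OP(N^{4/3}).
\end{equation}

\subsection{Upper and lower bounds on $\theta$}

\begin{proof}[Proof of Proposition~\ref{prop:angle}]
Write $v_1'=v_1\cos\theta+w$, where $w\perp v_1$ and $\|w\|=\sin\theta$. For $i\ge2$ let $h_i:=\langle v_i,Hv_1\rangle$. By (G1), given $A$, each $h_i$ has law $\mathcal N(0,1/N)$.

Take the inner product of $(A+\sigma H)v_1'=\lambda_1'v_1'$ with $v_i$, for $i\ge2$. This gives
\begin{equation}\label{identity}
d_i\langle v_i,w\rangle=\sigma h_i\cos\theta+\langle v_i,r\rangle,
\qquad r:=\sigma Hw-(\lambda_1'-\lambda_1)w .
\end{equation}
Since $|\lambda_1'-\lambda_1|\le\sigma\|H\|$, we have $\|r\|\le2\sigma\|H\|\sin\theta$.

\medskip
\underline{Case $(i)$.} Divide \eqref{identity} by $d_i$ and take the Euclidean norm over $i\ge2$:
\[
\sin\theta\le\sigma\Big(\sum_{i\ge2}\frac{h_i^2}{d_i^2}\Big)^{1/2}+\frac{2\sigma\|H\|}{d_2}\,\sin\theta .
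\]
By \eqref{basic} and \eqref{gaps}, the factor $2\sigma\|H\|/d_2$ is $\OP(\sigma N^{2/3})$, so it is at most $1/2$ with probability tending to one. The ratio of $\sum h_i^2d_i^{-2}$ to $N^{-1}\sum d_i^{-2}$ has mean one, so $\sum h_i^2d_i^{-2}=\OP(N^{1/3})$ by \eqref{gaps}. Hence $\sin\theta=\OP(\sigma N^{1/6})$.

\medskip
\underline{Case $(ii)$.} Equation \eqref{identity} for $i=2$ gives $\sigma|h_2|\cos\theta\le(d_2+2\sigma\|H\|)\sin\theta$. As $\sin\theta+\cos\theta\ge1$, we get
\[
\frac1{\sin\theta}\le1+\frac{d_2/\sigma+2\|H\|}{|h_2|}.
\]
The claim follows from $1/|h_2|=\OP(N^{1/2})$, $d_2=\OP(N^{-2/3})$ and $\|H\|=\OP(1)$.
\end{proof}

\section{Analysis of a toy model on the sphere}\label{sec:toy}

\subsection{The law of a pair of differences}

Let $(x,y)\sim\mathcal U(N,t)$ and fix $i\ne j$. The vector $\xi:=O^T(e_i-e_j)/\sqrt2$ is uniform on the unit sphere, and
\begin{equation}\label{pair}
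x_i-x_j=\sqrt2\,\xi_1,\qquad y_i-y_j=\sqrt2\,(\xi_1\cos t+\xi_2\sin t).
\end{equation}
The point $(\xi_1,\xi_2)$ has a rotation-invariant density on the unit disk, namely
\[
\frac{N-2}{2\pi}\,(1-\xi_1^2-\xi_2^2)^{(N-4)/2}\le\frac N{2\pi}.
\]
The two differences in \eqref{pair} have opposite signs when $(\xi_1,\xi_2)$ lies in one of two sectors of angle $t$. Thus
\begin{equation}\label{inversion}
\dP\big((x_i-x_j)(y_i-y_j)<0\big)=\frac t\pi .
\end{equation}
For $0<t<\pi$, the linear map in \eqref{pair} has determinant $2\sin t$. So for every $h>0$,
\begin{equation}\label{close}
\dP\big(|x_i-x_j|\le h,\ |y_i-y_j|\le h\big)\le\frac{4h^2}{2\sin t}\cdot\frac N{2\pi}=\frac{Nh^2}{\pi\sin t}.
\end{equation}

\subsection{Zero-one law for $p(N,t)$}

\begin{proof}[Proof of Proposition~\ref{prop:toy}]
\underline{Case $(i)$.} If $i$ is not matched, then $(x_i-x_j)(y_i-y_j)<0$ for some $j$. By \eqref{inversion}, this has probability at most $Nt/\pi$.

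\medskip
\underline{Case $(ii)$.} Set
\[
\varepsilon:=(N\sin t)^{-1/4},\qquad L:=(\varepsilon N)^{-1/2},\qquad h:=(\varepsilon N)^{-3/2}.
\]
Let $M$ be the number of pairs $i<j$ with $|x_i-x_j|\le h$ and $|y_i-y_j|\le h$. By \eqref{close},
\[
\E M\le\frac{N^3h^2}{\sin t}=\frac1{\varepsilon^3\sin t}=\varepsilon N .
\]

Since $\|x+y\|^2\le4$, at most $4/L^2=4\varepsilon N$ indices satisfy $|x_i+y_i|>L$. Discard them, and list the remaining matched indices in increasing order of $x_i$. Because they are matched, $y_i$ increases along the list too.

The sum $x_i+y_i$ therefore increases along the list and stays in $[-L,L]$. So it grows by more than $h$ in at most $2L/h=2\varepsilon N$ steps. In every other step, both $x_i$ and $y_i$ grow by at most $h$, and the two indices form a pair counted by $M$. Hence
\[
\#\{\text{matched indices}\}\le4\varepsilon N+2\varepsilon N+M+1 .
\]
Taking expectations and using $\varepsilon N\ge1$, we get $p(N,t)\le8\varepsilon$.
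\end{proof}

\section{Analysis of the \emph{EIG1} method}\label{sec:main}

To identify the candidate that the algorithm selects, we use the following lemma, proved in Appendix~\ref{app:score}. It is uniform in $P$, so it applies to permutations that depend on $A$ and $H$.

\begin{lemma}\label{lem:score}
With the maximum taken over all permutations $P$,
\[
\max_P\Big|\frac1N\langle A,PAP^T\rangle-\cL(P)^2\Big|\longrightarrow0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm}]
Conjugating $A$ and $H$ by the same orthogonal matrix $O$ preserves their joint law. By our choice of signs, $(Ov_1,Ov_1')$ then has the law of $(v_1,v_1')$. This remains true when $O$ is Haar-distributed and independent of everything else. So, given $\theta$, the pair $(v_1,v_1')$ has law exactly $\mathcal U(N,\theta)$, and $(v_1,-v_1')$ has law $\mathcal U(N,\pi-\theta)$. The fixed points of an aligning permutation are the matched indices, whence
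\begin{equation}\label{link}
\E[\cL(\Pi_+)\mid\theta]=p(N,\theta),\qquad \E[\cL(\Pi_-)\mid\theta]=p(N,\pi-\theta).
\end{equation}

\medskip
\underline{Case $(i)$.} By Proposition~\ref{prop:angle}$(i)$, $N\theta\le\frac\pi2N\sin\theta=\OP(\sigma N^{7/6})$ tends to $0$ in probability. Then \eqref{link} and Proposition~\ref{prop:toy}$(i)$ give
\[
\E[1-\cL(\Pi_+)]\le\E\min(1,N\theta/\pi)\longrightarrow0 .
\]
An index fixed by both $\Pi_+$ and $\Pi_-$ has the same rank in $v_1'$ and in $-v_1'$, and at most one index does. So $\cL(\Pi_-)\le1-\cL(\Pi_+)+1/N$ tends to $0$ in probability.

For every $P$, the noise contributes at most
\[
\sigma\,|\langle A,PHP^T\rangle|\le\sigma N\|A\|\,\|H\|=\OP(\sigma N)
\]
to the score. By Lemma~\ref{lem:score}, the scores of $\Pi_+$ and $\Pi_-$, divided by $N$, thus tend in probability to $1$ and $0$ respectively. Hence $\dP(\hat\Pi=\Pi_+)\to1$, and $\E[1-\cL(\hat\Pi)]\to0$.

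\medskip
\underline{Case $(ii)$.} By Proposition~\ref{prop:angle}$(ii)$, $(N\sin\theta)^{-1}=\OP(\sigma^{-1}N^{-7/6}+N^{-1/2})$ tends to $0$ in probability. Since $\sin(\pi-\theta)=\sin\theta$, Proposition~\ref{prop:toy}$(ii)$ bounds both quantities in \eqref{link} at once:
\[
\E\cL(\hat\Pi)\le\E\cL(\Pi_+)+\E\cL(\Pi_-)\le2\,\E\min\big(1,\,8(N\sin\theta)^{-1/4}\big)\longrightarrow0 .\qedhere
\]
\end{proof}

\appendix

\section{Additional proof for Section~\ref{sec:angle}}\label{app:edge}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
We will use $N^2\eta=\eta^{-2}$ and $1/N\le\eta\le1$.

\medskip
\textbf{Step 1: integration by parts.}
Let $f=(f_1,\dots,f_N)$ be a smooth vector field on the closed cone of (G2), bounded and with bounded first derivatives. The density $\varrho$ is a polynomial times a Gaussian, and it vanishes on the boundary of the cone. So $\int\operatorname{div}(\varrho f)=0$, which reads
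\begin{equation}\label{ibp}
\E\Big[\sum_i\partial_if_i+\sum_{i<j}\frac{f_i-f_j}{\lambda_i-\lambda_j}-\frac N2\sum_i\lambda_if_i\Big]=0 .
\end{equation}
Every term is integrable, because $\varrho$ contains each factor $\lambda_i-\lambda_j$. The choice $f=(1,0,\dots,0)$ gives
\begin{equation}\label{first}
\E\sum_{i\ge2}\frac1{d_i}=\frac N2\,\E\lambda_1 .
\end{equation}

Now fix $k\in\{1,2\}$ and put $z:=\lambda_k+\eta$. Choose
\[
f_i:=\frac1{z-\lambda_i}\in(0,1/\eta]\quad\text{for }i\ge k,\qquad f_i:=0\quad\text{for }i<k .
\]
Write $m:=\sum_if_i$ and $q:=\sum_if_i^2$. Let $c:=0$ if $k=1$, and $c:=\sum_{j\ge2}f_j/d_j$ if $k=2$.

The function $f_k=1/\eta$ is constant, while $\partial_if_i=f_i^2$ for $i>k$. For $i,j\ge k$ we have $f_i-f_j=(\lambda_i-\lambda_j)f_if_j$ and $\lambda_if_i=zf_i-1$. The three sums in \eqref{ibp} are therefore
\[
q-\eta^{-2},\qquad \frac{m^2-q}2-c,\qquad zm-(N-k+1).
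\]
Multiplying \eqref{ibp} by $2$ and completing the square, we obtain
\begin{equation}\label{loop}
\E\Big[\Big(m-\frac{Nz}2\Big)^2+q-2c\Big]=2\eta^{-2}+(k-1)N+\frac{N^2}4\big(\E z^2-4\big).
\end{equation}

\medskip
\textbf{Step 2: the bound on $\E R$.}
Take $k=1$. By (G3) and \eqref{basic},
\[
\E z^2\le(2+\eta)^2+2/N\le4+8\eta .
\]
So the right-hand side of \eqref{loop} is at most $4\eta^{-2}$. Since $q\ge0$ and $c=0$, the Cauchy--Schwarz inequality gives $\E[Nz/2-m]\le2/\eta$. On the other hand,
\[
\eta R=\sum_{i\ge2}\Big(\frac1{d_i}-\frac1{d_i+\eta}\Big)=\sum_{i\ge2}\frac1{d_i}-m+\frac1\eta .
\]
By \eqref{first} and $\lambda_1\le z$, we conclude that $\eta\,\E R\le\E[Nz/2-m]+1/\eta\le3/\eta$.

\medskip
\textbf{Step 3: the bound on $\E d_2$.}
Take $k=2$. Then $2c-q=\sum_{j\ge2}a_j$, where $a_j:=2f_j/d_j-f_j^2$. We have
\[
a_jd_j^2=1-(1-f_jd_j)^2\le1,\qquad a_jd_j\eta\le2f_j\eta\le2 .
\]
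Adding these gives $a_jd_j(d_j+\eta)\le3$, so $2c-q\le3R$. By Step 2, the left-hand side of \eqref{loop} is at least $-9\eta^{-2}$. Since $N\le\eta^{-2}$, it follows that $\frac{N^2}4(4-\E z^2)\le12\eta^{-2}$, that is, $4-\E z^2\le48\eta$.

By (G3), $4-(\E z)^2\le50\eta$. Dividing by $2+\E z$, which is at least $2$ by \eqref{basic}, we get $2-\E z\le25\eta$. Finally,
\[
\E d_2\le2-\E\lambda_2=2-\E z+\eta\le26\eta .\qedhere
\]
\end{proof}

\section{Additional proof for Section~\ref{sec:main}}\label{app:score}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
Fix $P$ and let $Q_P:=\langle A,PAP^T\rangle=\sum_{i,j}A_{ij}A_{P(i)P(j)}$. From $\E[A_{ij}A_{kl}]=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/N$ we get
\[
\E Q_P=\frac{(\operatorname{tr}P)^2+\operatorname{tr}(P^2)}N,\qquad\text{so that}\qquad\big|\E Q_P-N\cL(P)^2\big|\le1 .
\]

The quadratic form $Q_P$ satisfies $|Q_P|\le\langle A,A\rangle$. Diagonalizing it and using (G1), we can write $Q_P=\frac2N\sum_{k=1}^D\mu_kg_k^2$. Here $D=N(N+1)/2$, the $\mu_k\in[-1,1]$ are deterministic, and the $g_k$ are independent standard Gaussians.

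For $|s|\le1/4$ one has $\E e^{s(g_k^2-1)}=e^{-s}(1-2s)^{-1/2}\le e^{2s^2}$. For $0<s\le1/4$, Chernoff's bound then gives
\[
\dP\big(|Q_P-\E Q_P|\ge4s(N+1)\big)=\dP\Big(\Big|\sum_k\mu_k(g_k^2-1)\Big|\ge4sD\Big)\le2e^{-2s^2D}.
\]
Take $s=N^{-1/4}$, with $N\ge256$. The deviation $4s(N+1)$ is $o(N)$, and the probability is at most $2e^{-N^{3/2}}=o(1/N!)$. A union bound over $P$ concludes.
\end{proof}

\end{document}
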